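\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\goto}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ngoto}[1]{\overset{#1}{\nrightarrow}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\refs}{\mathsf{ref}}
\newcommand{\poss}{\mathsf{poss}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\relB}{\mathrel{\mathcal{B}}}
\newcommand{\relC}{\mathrel{\mathcal{C}}}
\newcommand{\RS}{\mathit{RS}}
\newcommand{\RT}{\mathit{RT}}
\newcommand{\FT}{\mathit{FT}}

\title{\bf A Direct Precongruence Proof\\ for Decorated Trace Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

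\begin{abstract}
Bloom, Fokkink and van Glabbeek gave formats of transition system
specifications which guarantee that the ready simulation, ready trace,
readiness, failure trace and failure preorders are precongruences. This paper
gives a short proof of their result in full generality, incomplete
specifications included. The proof neither transforms the specification nor
decomposes modal formulas. It simulates a process by a set of processes, and
one induction on the proof of a transition serves all five preorders.
\end{abstract}

\section{Introduction}

In \emph{structural operational semantics} \cite{Pl81}, the behaviour of closed
terms is defined by a collection of inference rules, called a \emph{transition
system specification} (TSS). When the rules have negative premises, their
meaning can be fixed by the \emph{well-supported proofs} of \textsc{van
Glabbeek} \cite{vG04}. It may happen that such proofs establish neither that a
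process can perform a given action nor that it cannot. The TSS is then
\emph{incomplete}, and it defines a \emph{3-valued} labelled transition system
(LTS).

Processes are compared by the preorders of the linear time -- branching time
spectrum \cite{vG01}. Compositional reasoning requires such a preorder to be a
\emph{precongruence}, that is, to be preserved by all operators. A
\emph{precongruence format} is a syntactic condition on the rules that ensures
this. For bisimulation, the best known formats are the GSOS format of
\textsc{Bloom, Istrail \& Meyer} \cite{BIM95}, the tyft/tyxt format of
\textsc{Groote \& Vaandrager} \cite{GV92}, and their common extension, the
ntyft/ntyxt format \cite{BG96,Gr93}.

Building on \cite{Bl93,vG93}, \textsc{Bloom, Fokkink \& van Glabbeek}
\cite{BFG} obtained precongruence formats for the ready simulation, ready
trace, readiness, failure trace and failure preorders. Their proof passes the
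TSS through a chain of transformations. These remove variable sources, free
variables and compound terms in premises, and add rules with negative
conclusions. Each format is shown to survive each transformation. The derived
rules, called \emph{ruloids}, are then used to decompose modal formulas, and
the decomposition is shown to respect the modal language of each preorder. The
argument takes sixteen lemmas and eight propositions
\cite[Sections 5--8]{BFG}. Later work reuses this construction \cite{FvG16} or
extends it \cite{FvG17}. We know of no other proof that covers the formats in
full.

In this paper the same theorems are proved from the definitions, by four lemmas
and two propositions that refer only to the given rules. The outline is as
follows. First we consider only which actions a process can perform or refuse
initially. The formats exclude lookahead, and therefore operators are monotone
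with respect to this information. All reasoning about negation is confined to
this step. Next, we say that a set $S$ of processes \emph{covers} a process $p$
if each observation of $p$ is an observation of some member of $S$. We close
the covering relation under the operators, allowing only singleton sets at the
arguments that the format declares \emph{frozen}. The resulting relation
$\lhd$ is a simulation: if $p\lhd S$ and $p\goto{a}p'$, then $p'$ is related to
the set of all $a$-successors of members of $S$. The reason is that the formats
never copy a running process, so that members of the sets involved can be
chosen independently for the different premises of a rule. It follows that
$\lhd$ is just the covering relation, and for singleton sets this is the
precongruence property.

The ingredients have a history. Closing a relation under the operators and
applying induction on proofs is the classical method for bisimulation
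\cite{BG96,GV92}. \textsc{Van Glabbeek} \cite{vG17} applied it to incomplete
TSSs, transferring certain transitions in one direction and possible
transitions in the other; our Proposition~\ref{pr-initial} is a one-step
variant of that argument. Relations between states and sets of states come from
the subset construction, and appear in the forward-backward simulations of
\textsc{Lynch \& Vaandrager} \cite{LV95}. \textsc{Bonchi} et al.\
\cite{BBCRS16} use the subset construction to reason coinductively about
decorated traces, and \textsc{de Frutos Escrig} et al.\ \cite{FGPR13} treat the
preorders of the spectrum in a uniform way. Categorical congruence proofs for
GSOS-style rules were given by \textsc{Klin \& Soboci\'nski} \cite{KS03}, for
traces, completed traces and failures, and by \textsc{Jourde} et al.\
\cite{JUGTF26}, for traces and De Simone rules. The latter paper explains the
ban on copying as a naturality condition in a Kleisli category, which is akin
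to the use made of it here. Our contribution is the relation $\lhd$, and the
proof that it handles the formats of \cite{BFG} as they stand.

Sections~\ref{sec-preorders} and~\ref{sec-sos} recall the preorders and the
meaning of a TSS. Section~\ref{sec-formats} states the formats and the
theorems. Section~\ref{sec-initial} treats initial behaviour,
Section~\ref{sec-sets} introduces $\lhd$, and Section~\ref{sec-crux} completes
the proof. Section~\ref{sec-partial} applies the argument to partial traces,
and Section~\ref{sec-conclusion} comments on its scope.

\section{Preorders on labelled transition systems}
\label{sec-preorders}

Throughout, $A$ is a set of \emph{actions}, of arbitrary cardinality.

\begin{definition}
A \emph{3-valued LTS} consists of a set of \emph{processes} and two relations,
written $p\goto{a}q$ and $p\ngoto{a}$, where $p,q$ are processes and $a\in A$.
Put
\[
\init(p)=\{a\mid p\goto{a}q\text{ for some }q\},\qquad
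\refs(p)=\{a\mid p\ngoto{a}\}.
\]
These two sets must be disjoint. The LTS is \emph{2-valued} if their union is
$A$ for every $p$.
\end{definition}

The letter $N$ ranges over $\RS$ (ready simulation), $\RT$ (ready trace), $R$
(readiness), $\FT$ (failure trace) and $F$ (failure).

\begin{definition}\label{df-observations}
\emph{Formulas} have the forms $a\varphi$, $\widetilde a$ and
$\bigwedge_{i\in I}\varphi_i$, with $I$ any set. The empty conjunction is
written $\top$. We let $p\models a\varphi$ iff $p\goto{a}q$ for some
$q\models\varphi$, and $p\models\widetilde a$ iff $p\ngoto{a}$. Conjunction has
its usual meaning. An \emph{$N$-decoration} is a formula
\[
\textstyle
\bigwedge_{i\in I}\widetilde{a_i}\quad\text{if }N\in\{\FT,F\},\qquad\quad
\bigwedge_{i\in I}\widetilde{a_i}\wedge\bigwedge_{j\in J}b_j\top
\quad\text{if }N\in\{\RS,\RT,R\}.
\]
With $\delta$ ranging over the $N$-decorations, the \emph{$N$-observations} are
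given by
\[
\begin{array}{l@{\qquad}l}
\varphi::=\delta\mid a\varphi & \text{if }N\in\{R,F\},\\[2pt]
\varphi::=\delta\mid a\varphi\mid\delta\wedge\varphi
  & \text{if }N\in\{\RT,\FT\},\\[2pt]
\varphi::=\delta\mid a\varphi\mid\bigwedge_{i\in I}\varphi_i
  & \text{if }N=\RS.
\end{array}
\]
An $N$-observation \emph{of $p$} is one that $p$ satisfies. We write
$p\sqsubseteq_N q$ if $q$ satisfies every $N$-observation of $p$.
\end{definition}

Up to logical equivalence these are the modal languages of \cite{BFG}, and this
is how the five preorders are defined there for 3-valued LTSs. On 2-valued LTSs
they are the familiar preorders of the same names \cite{vG01}. We also need
preorders that look at the first step only.

\begin{definition}
Write $p\preceq q$ if $\init(p)\subseteq\init(q)$ and
$\refs(p)\subseteq\refs(q)$. For $N\in\{\RS,\RT,R\}$ let $\preceq_N$ be
$\preceq$. For $N\in\{\FT,F\}$ let $p\preceq_N q$ mean
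$\refs(p)\subseteq\refs(q)$.
\end{definition}

Every process $p$ satisfies a strongest $N$-decoration $\delta_p$, and
$q\models\delta_p$ iff $p\preceq_N q$. Moreover, $p\sqsubseteq_N q$ implies
$p\preceq q$ for all five $N$, because $a\top$ and $\widetilde a$ can be
expressed in each of the languages.

\section{Structural operational semantics}
\label{sec-sos}

\emph{Terms} are built from variables and the function symbols of a signature.
From now on the \emph{processes} are the closed terms. A \emph{closed
substitution} maps all variables to processes; $\rho$ and $\sigma$ range over
closed substitutions.

\begin{definition}
A \emph{literal} is either \emph{positive}, $t\goto{a}u$, or \emph{negative},
$t\ngoto{a}$, with $t,u$ terms. Each of these two literals \emph{denies} the
other. A \emph{transition} is a closed positive literal. A \emph{rule} consists
of a set of literals, its \emph{premises}, and a positive literal $t\goto{a}u$,
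its \emph{conclusion}. Here $t$ is the \emph{source} and $u$ the \emph{target}.
A \emph{TSS} is a signature with a collection of rules.
\end{definition}

These are the \emph{standard} TSSs of \cite{BFG}, the ones that the
precongruence theorems are about. For a TSS $P$ and a set of literals $M$, we
write $P\vdash\frac{M}{\gamma}$ if $\gamma$ has a well-founded derivation, by
substitution instances of rules of $P$, from hypotheses that belong to $M$.

\begin{definition}[\cite{BFG,vG04}]\label{df-ws}
A \emph{well-supported proof} from $P$ is a well-founded tree labelled with
closed literals. At each node, its label $\beta$ and the set $K$ of labels of
its children must satisfy one of the following.
\begin{enumerate}
\item Some closed instance of a rule of $P$ has premises $K$ and conclusion
$\beta$.
\item $\beta$ is negative, and whenever $P\vdash\frac{M}{\gamma}$, with $M$ a
set of closed negative literals and $\gamma$ a transition denying $\beta$, some
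member of $K$ denies a member of $M$.
\end{enumerate}
A closed literal \emph{holds} if it labels the root of such a tree. The set of
literals that hold is denoted by $W$.
\end{definition}

No two members of $W$ deny each other \cite{vG04}, so $W$ is a 3-valued LTS on
the processes. The preorders \emph{induced by $P$} are those of this LTS. We do
not assume that it is 2-valued.

It is convenient to rephrase clause 2. Given a set $K$ of closed literals,
define the \emph{$K$-possible} transitions inductively: the conclusion of a
closed instance of a rule is $K$-possible if its positive premises are
$K$-possible and none of its negative premises is denied by a member of $K$.
Let $\poss_K(p)$ be the set of actions $a$ such that some transition
$p\goto{a}p'$ is $K$-possible. This set can only shrink when $K$ grows.

A derivation with closed hypotheses and a closed conclusion can be made closed
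throughout by applying a closed substitution. Hence $\gamma$ is $K$-possible
iff $P\vdash\frac{M}{\gamma}$ for some set $M$ of closed negative literals none
of which is denied by a member of $K$. So for $\beta=(p\ngoto{a})$, clause 2
says exactly that $a\notin\poss_K(p)$.

\begin{lemma}\label{lem-possible}
$\refs(p)=A\setminus\poss_W(p)$ for every process $p$.
\end{lemma}

\begin{proof}
If $p\ngoto{a}$ holds, then $a\notin\poss_K(p)$ for some $K\subseteq W$, so
$a\notin\poss_W(p)$. Conversely, if $a\notin\poss_W(p)$, then clause 2 with
$K=W$ proves $p\ngoto{a}$.
\end{proof}

\begin{definition}
A preorder $\sqsubseteq$ on processes is a \emph{precongruence} if, for each
function symbol $f$, of arity $n$ say,
$f(p_1,\ldots,p_n)\sqsubseteq f(q_1,\ldots,q_n)$ whenever $p_i\sqsubseteq q_i$
for all $i$.
\end{definition}

In that case $\rho(t)\sqsubseteq\sigma(t)$ whenever
$\rho(x)\sqsubseteq\sigma(x)$ for all variables $x$ of the term $t$.

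\section{Precongruence formats}
\label{sec-formats}

The formats and theorems in this section are those of \cite{BFG}.

\begin{definition}
A TSS is in \emph{ready simulation format} if in each of its rules
\begin{itemize}
\item the source is a variable, or a term $f(x_1,\ldots,x_n)$ with distinct
variables $x_i$, and
\item the right-hand sides of the positive premises are distinct variables,
which occur neither in the source nor in the left-hand side of any premise.
\end{itemize}
\end{definition}

This is the ntyft/ntyxt format without lookahead. A rule may have infinitely
many premises, with arbitrary terms as left-hand sides. It may also have
\emph{free} variables, which occur neither in the source nor as the right-hand
side of a premise.

\begin{definition}
Suppose that each argument of each function symbol is marked either
\emph{liquid} or \emph{frozen}. An occurrence of a variable in a term is
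\emph{liquid} if it does not lie within a frozen argument of any function
symbol of that term. A variable of a rule is \emph{floating} if it has a liquid
occurrence in the source or is the right-hand side of a positive premise.

The \emph{propagated} occurrences of variables in a rule are those in the
target, and those in the left-hand sides of premises $v\goto{c}y$ for which $y$
occurs in the target. The \emph{polled} occurrences are those in the left-hand
sides of all other premises.
\end{definition}

In particular, a source that is a variable is floating.

\begin{definition}\label{df-formats}
Consider the following conditions on a variable in a rule.
\begin{enumerate}
\item It has at most one propagated occurrence, and any such occurrence is
liquid.
\item It does not have both a propagated and a polled occurrence.
\item It has at most one polled occurrence, and any such occurrence is liquid
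and lies in a positive premise.
\end{enumerate}
A TSS in ready simulation format is in \emph{ready trace format} if, for some
marking, every floating variable of every rule satisfies 1. The \emph{readiness
format} requires 1 and 2 instead, and the \emph{failure trace format} requires
1, 2 and 3.
\end{definition}

The following are Theorems 4--7 of \cite{BFG}.

\begin{theorem}\label{thm-RS}
For every TSS in ready simulation format, $\sqsubseteq_{\RS}$ is a
precongruence.
\end{theorem}

\begin{theorem}
For every TSS in ready trace format, $\sqsubseteq_{\RT}$ is a precongruence.
\end{theorem}

\begin{theorem}
For every TSS in readiness format, $\sqsubseteq_R$ is a precongruence.
\end{theorem}

\begin{theorem}\label{thm-FT}
For every TSS in failure trace format, $\sqsubseteq_{\FT}$ and $\sqsubseteq_F$
are precongruences.
\end{theorem}

They are proved together in Sections~\ref{sec-initial}--\ref{sec-crux}.

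\section{Preservation of initial behaviour}
\label{sec-initial}

The ready simulation format has the following immediate consequence.
\begin{itemize}
\item[(A)] In an instance of a rule, the right-hand sides of the positive
premises can be given new values, independently of each other, without changing
the source or the left-hand side of any premise.
\end{itemize}
So to apply a rule it suffices to find a suitable transition for each positive
premise separately, and to check the negative premises.

\begin{proposition}\label{pr-initial}
For every TSS in ready simulation format, $\preceq$ is a precongruence.
\end{proposition}

\begin{proof}
Let $\relB$ be the least relation that contains $\preceq$ and satisfies
$f(p_1,\ldots,p_n)\relB f(q_1,\ldots,q_n)$ whenever $p_i\relB q_i$ for all $i$.
We must show that $\relB$ is contained in $\preceq$. We use the following
observation.
\begin{itemize}
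\item[(B)] Let $p\relB q$ but $p\not\preceq q$, and let $t$ be the source of a
rule. Given $\rho$ with $\rho(t)=p$, there is a $\sigma$ with $\sigma(t)=q$ and
$\rho(v)\relB\sigma(v)$ for all terms $v$. Likewise, given $\sigma$ with
$\sigma(t)=q$, there is such a $\rho$ with $\rho(t)=p$.
\end{itemize}
Indeed, $p=f(p_1,\ldots,p_n)$ and $q=f(q_1,\ldots,q_n)$ with $p_i\relB q_i$,
and $t$ is a variable or $f(x_1,\ldots,x_n)$. As $\relB$ is reflexive, it
suffices to redefine the given substitution on the variables of $t$.

We prove by induction on well-supported proofs that, for all $q$ with
$p\relB q$, if $p\goto{a}p'$ holds then $a\in\init(q)$, and if $p\ngoto{a}$
holds then $a\in\refs(q)$. Let $K\subseteq W$ be the set of labels of the
children of the root. The induction hypothesis applies to all members of $K$.

\textsc{Case 1}: The root is $p\goto{a}p'$. We may assume $p\not\preceq q$. Let
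$\rho(r)$ be the rule instance used at the root, and take $\sigma$ from (B). By
induction, $c\in\init(\sigma(v))$ for each premise $v\goto{c}y$ of $r$, and
$c\in\refs(\sigma(v))$ for each premise $v\ngoto{c}$. So $a\in\init(q)$ by (A).

\textsc{Case 2}: The root is $p\ngoto{a}$, so $a\notin\poss_K(p)$. By
Lemma~\ref{lem-possible} it suffices to show that
\[
s\relB s'\quad\text{implies}\quad\poss_W(s')\subseteq\poss_K(s).
\]
We apply an inner induction on the derivation of a $W$-possible transition
$s'\goto{b}s''$. If $s\preceq s'$, then
$\poss_W(s')\subseteq\poss_W(s)\subseteq\poss_K(s)$, by
Lemma~\ref{lem-possible} and $K\subseteq W$. Otherwise, let $\sigma(r)$ be the
last step of the derivation, and take $\rho$ from (B), applied to $s$ and $s'$.
\begin{itemize}
\item For a premise $v\goto{c}y$ of $r$, the inner induction gives
$c\in\poss_K(\rho(v))$.
\item For a premise $v\ngoto{c}$ of $r$, no member of $W$ denies
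$\sigma(v)\ngoto{c}$, that is, $c\notin\init(\sigma(v))$. By the outer
induction, $K$ therefore contains no $c$-transition of $\rho(v)$.
\end{itemize}
So $b\in\poss_K(s)$ by (A).
\end{proof}

In the failure trace format, the refusals of a term depend on a liquid argument
only through the refusals of that argument.

\begin{proposition}\label{pr-refusals}
Consider a TSS in failure trace format. If $p_i\preceq_F q_i$ for the liquid
arguments $i$ of $f$, and $p_i\preceq q_i$ for the frozen ones, then
$f(p_1,\ldots,p_n)\preceq_F f(q_1,\ldots,q_n)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr-initial} the frozen arguments can be replaced first, so
we may assume $p_i=q_i$ for frozen $i$. Let $\relC$ be the least relation that
contains $\preceq_F$ and satisfies $g(s_1,\ldots,s_m)\relC g(s'_1,\ldots,s'_m)$
whenever $s_i\relC s'_i$ for the liquid arguments $i$ of a function symbol $g$,
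and $s_i=s'_i$ for the frozen ones. By Lemma~\ref{lem-possible} it suffices to
show that $p\relC q$ implies $\poss_W(q)\subseteq\poss_W(p)$.

We apply induction on the derivation of a $W$-possible transition
$q\goto{a}q'$. If $p\preceq_F q$, Lemma~\ref{lem-possible} applies. Otherwise,
let $\sigma(r)$ be the last step and $t$ the source of $r$. As in (B), we
obtain $\rho$ with $\rho(t)=p$ and $\rho(x)\relC\sigma(x)$ for all $x$, this
time by redefining $\sigma$ on floating variables only. These do not occur in
the negative premises of $r$, whose instances are thus unchanged. In a premise
$v\goto{c}y$ their occurrences in $v$ are liquid, so $\rho(v)\relC\sigma(v)$,
and $c\in\poss_W(\rho(v))$ by induction. So $a\in\poss_W(p)$ by (A).
\end{proof}

\section{Relating processes to sets of processes}
\label{sec-sets}

In this section and the next we fix $N$, a TSS in the format that
Theorems~\ref{thm-RS}--\ref{thm-FT} require for $\sqsubseteq_N$, and a marking
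that witnesses this format. If $N=\RS$, we mark all arguments frozen. For sets
of processes $S,S_1,\ldots,S_n$ we write
\begin{align*}
S/a&=\{q'\mid q\goto{a}q'\text{ holds for some }q\in S\},\\
S\rest p&=\{q\in S\mid p\preceq_N q\},\\
f(S_1,\ldots,S_n)&=\{f(q_1,\ldots,q_n)\mid q_i\in S_i\text{ for all }i\}.
\end{align*}

\begin{definition}\label{df-lhd}
A set $S$ \emph{covers} $p$ if each $N$-observation of $p$ is satisfied by some
member of $S$. Let $\lhd$ be the least relation between processes and sets of
processes such that
\begin{enumerate}
\item[(i)] $p\lhd S$ if $S$ covers $p$, and
\item[(ii)] $f(p_1,\ldots,p_n)\lhd S$ if $f(S_1,\ldots,S_n)\subseteq S$, where
$p_i\lhd S_i$ for all $i$, and $S_i$ is a singleton for each frozen argument
$i$ of $f$.
\end{enumerate}
\end{definition}

Note that $\{q\}$ covers $p$ iff $p\sqsubseteq_N q$. In particular
$p\lhd\{p\}$. Also, $p\lhd S$ remains true when $S$ is enlarged.

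\begin{lemma}\label{lem-sets}
Let $p\lhd S$.
\begin{enumerate}
\item[(a)] $S\rest p\neq\emptyset$.
\item[(b)] If $S=\{q\}$, then $p\preceq q$.
\item[(c)] If $N\in\{\RT,\FT\}$, then $p\lhd S\rest p$.
\item[(d)] If $N=\RS$, then $p\lhd\{q\}$ for some $q\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply induction on the derivation of $p\lhd S$.

\emph{Clause} (i).
(a)~Some member of $S$ satisfies $\delta_p$.
(b)~We have $p\sqsubseteq_N q$.
(c)~If $\varphi$ is an $N$-observation of $p$, then so is
$\delta_p\wedge\varphi$. Hence $S\rest p$ covers $p$.
(d)~Otherwise each $q\in S$ would fail some $N$-observation $\varphi_q$ of $p$,
and no member of $S$ would satisfy the $N$-observation
$\bigwedge_{q\in S}\varphi_q$ of $p$.

\emph{Clause} (ii). Let $p=f(p_1,\ldots,p_n)$. By induction the sets
$S_i\rest p_i$ are nonempty. If $q_i\in S_i\rest p_i$, then $p_i\preceq_N q_i$,
and for frozen $i$ even $p_i\preceq q_i$, by part (b) of the induction
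hypothesis. So Proposition~\ref{pr-initial}, or Proposition~\ref{pr-refusals}
if $N\in\{\FT,F\}$, yields
\[
f(S_1\rest p_1,\ldots,S_n\rest p_n)\subseteq S\rest p.
\]
This proves (a), and (c) follows by induction and clause (ii). For (b), if
$S=\{q\}$, then each $S_i$, being nonempty, is a singleton $\{q_i\}$, and
$q=f(q_1,\ldots,q_n)$. By induction $p_i\preceq q_i$, so $p\preceq q$ by
Proposition~\ref{pr-initial}. For (d), all arguments are frozen, so
$f(S_1,\ldots,S_n)$ is the required singleton.
\end{proof}

\section{Crux}
\label{sec-crux}

It remains to show that $\lhd$ is a simulation. To treat the formats together,
we divide the premises of a rule into two kinds. A \emph{move} is a positive
premise whose right-hand side occurs in the target; if $N\in\{\FT,F\}$, every
positive premise counts as a move. All other premises are \emph{tests}. The
\emph{main terms} of the rule are its target and the left-hand sides of its
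moves, counted once for each move. Definition~\ref{df-formats} gives the
following for each floating variable $z$.
\begin{itemize}
\item[(F1)] If $N\neq\RS$, then $z$ has at most one occurrence in all main
terms together, and any such occurrence is liquid.
\item[(F2)] If $N=R$ and $z$ occurs in the left-hand side of a test, then $z$
occurs in no main term.
\item[(F3)] If $N\in\{\FT,F\}$, then $z$ does not occur in a test.
\end{itemize}
Indeed, for $N\in\{\RT,R\}$ the occurrences in main terms are the propagated
ones, and those in left-hand sides of tests are the polled ones. For
$N\in\{\FT,F\}$, conditions 1--3 leave $z$ at most one propagated or polled
occurrence in total, which is liquid and not in a negative premise.

\begin{lemma}\label{lem-crux}
If $p\lhd S$ and $p\goto{a}p'$ holds, then $p'\lhd S/a$.
\end{lemma}

\begin{proof}
We apply induction on a well-supported proof of $p\goto{a}p'$, for all $S$ at
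once. If $S$ covers $p$, then $S/a$ covers $p'$, since $a\varphi$ is an
$N$-observation of $p$ whenever $\varphi$ is one of $p'$. So let
$p=f(p_1,\ldots,p_n)$, with $S_1,\ldots,S_n$ as in clause (ii). Let $\rho(r)$
be the rule instance used at the root, where $r$ has conclusion $t\goto{a}u$.

\medskip\noindent
\emph{Step 1: applying $r$ to sets.}
To each variable $z$ we assign a set $\theta(z)$ such that
\begin{equation}\label{eq-theta}
\rho(z)\lhd\theta(z),\quad\text{and $\theta(z)$ is a singleton if $z$ is not
floating or $N=\RS$.}
\end{equation}
Each set is \emph{trimmed} as soon as it is assigned. If $N=\RT$, this means
that it is replaced by $\theta(z)\rest\rho(z)$. If $N=\RS$, it is replaced by a
singleton subset as in Lemma~\ref{lem-sets}(d). For other $N$ it is left alone.
By Lemma~\ref{lem-sets}(c,d), trimming preserves $\rho(z)\lhd\theta(z)$. We
extend $\theta$ to terms by
$\theta(g(v_1,\ldots,v_m))=g(\theta(v_1),\ldots,\theta(v_m))$. Once
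\eqref{eq-theta} is established for the variables of a main term $v$, we have
\begin{equation}\label{eq-main}
\rho(v)\lhd\theta(v).
\end{equation}
Indeed, by \eqref{eq-theta} and (F1), every subterm of $v$ at a frozen argument
is mapped to a singleton, so clause (ii) applies at each function symbol of
$v$.

The assignment is as follows. If $t$ is a variable, it gets the set $S$.
Otherwise $t=f(x_1,\ldots,x_n)$, and $x_i$ gets $S_i$. In both cases
$\theta(t)\subseteq S$. Any other variable $z$ that is not the right-hand side
of a move gets $\{\rho(z)\}$. As there is no lookahead, \eqref{eq-main} now
applies to the left-hand side of each move $v\goto{c}y$. The transition
$\rho(v)\goto{c}\rho(y)$ is proved by a strict subproof, so
$\rho(y)\lhd\theta(v)/c$ by induction. The floating variable $y$ gets the set
$\theta(v)/c$.

Now \eqref{eq-theta} is established for all variables, and \eqref{eq-main}
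gives $p'=\rho(u)\lhd\theta(u)$. It suffices to show that
$\theta(u)\subseteq S/a$. So let $q'\in\theta(u)$.

\medskip\noindent
\emph{Step 2: satisfying the moves.}
We choose a value $\sigma(z)\in\theta(z)$ for every variable $z$. By
\eqref{eq-theta} and (F1), a variable for which there is more than one choice
occurs at most once in all main terms together. Hence, for a main term $v$,
every member of $\theta(v)$ can be obtained as $\sigma(v)$, and the choices
made for different main terms never conflict. We choose in three rounds.
\begin{enumerate}
\item If $z$ occurs in no main term, take $\sigma(z)\in\theta(z)\rest\rho(z)$,
using Lemma~\ref{lem-sets}(a).
\item Choose $\sigma$ on the variables of $u$ such that $\sigma(u)=q'$.
\item For each move $v\goto{c}y$, the value
$\sigma(y)\in\theta(y)\subseteq\theta(v)/c$ was fixed in round 1 or 2, since
$y$ occurs in no left-hand side. Choose $\sigma$ on the variables of $v$ such
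that $\sigma(v)\goto{c}\sigma(y)$ holds.
\end{enumerate}
Then $\sigma(t)\in\theta(t)\subseteq S$, $\sigma(u)=q'$, and all moves hold
under $\sigma$.

\medskip\noindent
\emph{Step 3: satisfying the tests.}
Let $w$ be the left-hand side of a test and $z$ a variable of $w$. We claim
that $\rho(z)\preceq\sigma(z)$. If $\theta(z)$ is a singleton, this is
Lemma~\ref{lem-sets}(b). Otherwise $z$ is floating and $N\neq\RS$, so
$N\in\{\RT,R\}$ by (F3). If $N=\RT$, the claim follows because $\theta(z)$ was
trimmed. If $N=R$, it follows because $\sigma(z)$ was chosen in round 1, by
(F2).

Proposition~\ref{pr-initial} now gives $\rho(w)\preceq\sigma(w)$. The test
holds under $\rho$. So if it is negative, it holds under $\sigma$. If it is
$w\goto{c}y$, then $c\in\init(\sigma(w))$, and we make it hold by redefining
$\sigma(y)$. This affects nothing else, as $y$ has no other occurrence in $r$.

Thus all premises of $\sigma(r)$ hold, and so does $\sigma(t)\goto{a}q'$. Since
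$\sigma(t)\in S$, we obtain $q'\in S/a$.
\end{proof}

\begin{example}
The following pair of processes, also used in \cite{BFG}, shows why sets are
needed and why they must not be copied. In the usual process algebra notation,
$a(bc+bd)\sqsubseteq_{\RT}abc+abd$. After the action $a$, the process $bc+bd$
is covered by $S=\{bc,bd\}$, but by neither member alone. Suppose a rule
$f(x)\goto{a}g(x,x)$ had a floating $x$, against (F1). With $\theta(x)=S$, the
set $\theta(g(x,x))$ would contain $g(bc,bd)$, which is not an instance of the
target. So round 2 would fail.
\end{example}

\begin{lemma}\label{lem-covers}
If $p\lhd S$, then $S$ covers $p$.
\end{lemma}

\begin{proof}
We show by induction on the $N$-observation $\varphi$ that if $p\lhd S$ and
$p\models\varphi$, then some member of $S$ satisfies $\varphi$.
\begin{itemize}
\item $\varphi=\delta$. Any member of $S\rest p$ will do, and there is one by
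Lemma~\ref{lem-sets}(a).
\item $\varphi=a\varphi'$. Let $p\goto{a}p'$ with $p'\models\varphi'$. By
Lemma~\ref{lem-crux} and induction, some member of $S/a$ satisfies $\varphi'$.
So some member of $S$ satisfies $a\varphi'$.
\item $\varphi=\delta\wedge\varphi'$, with $N\in\{\RT,\FT\}$. By
Lemma~\ref{lem-sets}(c) and induction, some member of $S\rest p$ satisfies
$\varphi'$. It also satisfies $\delta$.
\item $\varphi=\bigwedge_{i\in I}\varphi_i$, with $N=\RS$. By
Lemma~\ref{lem-sets}(d), $p\lhd\{q\}$ for some $q\in S$. By induction, $q$
satisfies every $\varphi_i$.\qedhere
\end{itemize}
\end{proof}

Theorems~\ref{thm-RS}--\ref{thm-FT} are the instances of the following
corollary.

\begin{corollary}[Precongruence]\label{cor-precongruence}
If $p_i\sqsubseteq_N q_i$ for all $i$, then
$f(p_1,\ldots,p_n)\sqsubseteq_N f(q_1,\ldots,q_n)$.
\end{corollary}

\begin{proof}
Clause (i) gives $p_i\lhd\{q_i\}$, so clause (ii) gives
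$f(p_1,\ldots,p_n)\lhd\{f(q_1,\ldots,q_n)\}$. Now apply Lemma~\ref{lem-covers}.
\end{proof}

\section{Partial traces}
\label{sec-partial}

The \emph{partial trace preorder} $\sqsubseteq_T$ is given by the observations
$\varphi::=\top\mid a\varphi$. Our argument also yields Theorem 8 of
\cite{BFG}, of which a proof is outlined there.

\begin{theorem}
For every TSS in failure trace format without negative premises,
$\sqsubseteq_T$ is a precongruence.
\end{theorem}

\begin{proof}
Take $N=T$ in Definition~\ref{df-lhd}, with $\top$ as the only decoration, so
that $S\rest p=S$. Lemma~\ref{lem-sets}(a) then says that $p\lhd S$ implies
$S\neq\emptyset$, which is immediate by induction. Count every premise as a
move. Then (F1) is satisfied as for $N=F$, and there are no tests. The proofs
of Lemmas~\ref{lem-crux} and~\ref{lem-covers} and
Corollary~\ref{cor-precongruence} apply, with Step 3 vacuous and without any
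use of Lemma~\ref{lem-sets}(b--d).
\end{proof}

\section{Concluding remarks}
\label{sec-conclusion}

The proof shows what each syntactic restriction is for. Condition 1 of
Definition~\ref{df-formats} makes the choices in Step 2 independent. In ready
trace semantics a set may be trimmed at any time, so a running process may be
tested freely. In readiness semantics a set only contains \emph{some} member
with the right initial behaviour, and condition 2 leaves us free to choose that
member. In the two failure semantics this member only has the right refusals.
Condition 3 then lets us treat a polled running process as a move, and gives
Proposition~\ref{pr-refusals}.

No fresh variables were needed, so the assumption in \cite{BFG} that there are
at least as many variables as actions and function symbols can be dropped. On
the other hand, our proof does not produce the ruloids or the modal
decomposition of \cite{BFG}. These have other uses, such as finding new formats
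\cite{FvG16,FvG17}. The conservative extension theorem of \cite{BFG}, and its
results on nested simulations and partial trace equivalence, are not treated
here.

\begin{thebibliography}{99}

\bibitem{Bl93}
B. Bloom. Ready, set, go: structural operational semantics for linear-time
process algebras. Technical report, Cornell University, 1993.

\bibitem{BFG}
B. Bloom, W.J. Fokkink \& R.J. van Glabbeek. Precongruence formats for
decorated trace semantics. \emph{ACM Transactions on Computational Logic}
5(1):26--78, 2004. Numbering refers to arXiv:cs/0204039, April 2002.

\bibitem{BIM95}
B. Bloom, S. Istrail \& A.R. Meyer. Bisimulation can't be traced.
\emph{Journal of the ACM} 42(1):232--268, 1995.

\bibitem{BG96}
R.N. Bol \& J.F. Groote. The meaning of negative premises in transition system
specifications. \emph{Journal of the ACM} 43(5):863--914, 1996.

\bibitem{BBCRS16}
F. Bonchi, M. Bonsangue, G. Caltais, J. Rutten \& A. Silva. A coalgebraic view
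on decorated traces. \emph{Mathematical Structures in Computer Science}
26:1234--1268, 2016.

\bibitem{FvG16}
W.J. Fokkink \& R.J. van Glabbeek. Divide and congruence II: from decomposition
of modal formulas to preservation of delay and weak bisimilarity.
arXiv:1604.07530, 2016.

\bibitem{FvG17}
W.J. Fokkink \& R.J. van Glabbeek. Precongruence formats with lookahead through
modal decomposition. In \emph{Proc.\ CSL 2017}, LIPIcs 82, 25:1--25:20, 2017.

\bibitem{FGPR13}
D. de Frutos Escrig, C. Gregorio-Rodr\'{\i}guez, M. Palomino \& D. Romero
Hern\'andez. Unifying the linear time-branching time spectrum of process
semantics. arXiv:1304.6574, 2013.

\bibitem{vG93}
R.J. van Glabbeek. Full abstraction in structural operational semantics
(extended abstract). In \emph{Proc.\ AMAST'93}, Workshops in Computing,
Springer, 1993.

\bibitem{vG01}
R.J. van Glabbeek. The linear time -- branching time spectrum I. In
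\emph{Handbook of Process Algebra}, 3--99, Elsevier, 2001.

\bibitem{vG04}
R.J. van Glabbeek. The meaning of negative premises in transition system
specifications II. \emph{Journal of Logic and Algebraic Programming}
60--61:229--258, 2004.

\bibitem{vG17}
R.J. van Glabbeek. Lean and full congruence formats for recursion. In
\emph{Proc.\ LICS 2017}. arXiv:1704.03160.

\bibitem{Gr93}
J.F. Groote. Transition system specifications with negative premises.
\emph{Theoretical Computer Science} 118(2):263--299, 1993.

\bibitem{GV92}
J.F. Groote \& F.W. Vaandrager. Structured operational semantics and
bisimulation as a congruence. \emph{Information and Computation}
100(2):202--260, 1992.

\bibitem{JUGTF26}
R. Jourde, H. Urbat, S. Goncharov, S. Tsampas \& J. Forster. Compositionality
in coalgebraic trace semantics. arXiv:2605.18285, 2026.

\bibitem{KS03}
B. Klin \& P. Soboci\'nski. Syntactic formats for free: an abstract approach to
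process equivalence. In \emph{Proc.\ CONCUR 2003}, LNCS 2761, Springer, 2003.

\bibitem{LV95}
N.A. Lynch \& F.W. Vaandrager. Forward and backward simulations I: untimed
systems. \emph{Information and Computation} 121(2):214--233, 1995.

\bibitem{Pl81}
G.D. Plotkin. A structural approach to operational semantics. Report DAIMI
FN-19, Aarhus University, 1981.

\end{thebibliography}

\end{document}
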